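\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\cc}{\mathsf c}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\LN}{LN}
\DeclareMathOperator{\Attn}{Attn}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\title{\bf A Short Proof of the Stochastic Scaling Limit\\ of Deep Transformer Models}
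\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Agazzi, Bruno, Mosig Garc\'ia, Saviozzi and Romito that the tokens of a transformer with random MLP blocks converge pathwise to an interacting particle system with common noise. At depth $L$ and width $m$, the mean-square error is of order $\log L/L+1/m$. The wide limit follows from the Gaussian Poincar\'e inequality, applied to the square root of a Gram matrix. The deep limit follows from a reflection symmetry and a single Gr\"onwall estimate on the sphere. The argument also gives a polynomial dependence on the number of tokens, and a rate that is uniform in that number for every Lipschitz activation.
\end{abstract}

\section{Introduction}

A transformer \cite{vaswani} updates a sequence of tokens by alternating self-attention, which makes the tokens interact, with a MultiLayer Perceptron (MLP), which treats them one at a time. When depth is read as time, attention alone defines a deterministic particle system on the sphere \cite{glpr}. Agazzi, Bruno, Mosig Garc\'ia, Saviozzi and Romito \cite{source} showed that randomly initialized MLP blocks add a common noise to this system. Their main result, \cite[Theorem 1.1]{source}, bounds the pathwise distance between the network and the resulting stochastic differential equation (SDE).

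The proof in \cite{source} imports a quantitative central limit theorem for wide networks and expands the layer normalization to second order. It then passes through an Euler--Maruyama scheme in $\R^d$ with truncated coefficients, and through the interpolation of that scheme. In this paper we prove the theorem without any of these steps. Apart from It\^o calculus, we use two textbook facts: the Gaussian Poincar\'e inequality and the monotonicity of the matrix square root.

\subsection{Setup and notation}

\subsubsection{The architecture}
Fix $d\ge2$, $T>0$ and $N,L,m\in\mathbb N$, and put $h:=T/L$. Let $\LN(v):=v/|v|$, with $\LN(0)$ an arbitrary fixed unit vector. The tokens $\bX_\ell=(X^i_\ell)_{i=1}^N\in(\Sph)^N$ evolve for $0\le \ell<L$ by
\begin{equation}\label{e:update}
Y^i_\ell=\LN\big(X^i_\ell+h\Attn^i(\bX_\ell)\big),\qquad
X^i_{\ell+1}=\LN\big(Y^i_\ell+\sqrt h\,G^m_{\ell+1}(Y^i_\ell)\big).
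\end{equation}
For fixed matrices $Q,K,V\in\R^{d\times d}$, softmax attention is the map
\begin{equation}\label{e:softmax}
\Attn^i(\bx):=\frac{\frac1N\sum_j e^{\langle Qx^i,Kx^j\rangle}Vx^j}{\frac1N\sum_j e^{\langle Qx^i,Kx^j\rangle}} .
\end{equation}
Each $G^m_\ell$ is a perceptron with $m$ hidden units and a Lipschitz activation $\varphi:\R\to\R$.

\subsubsection{Initialization}
Fix bias standard deviations $\sigma_U,\sigma_W\ge0$. For $x\in\Sph$ set $\tilde x:=(d^{-1/2}x,\sigma_U)\in\R^{d+1}$, so that $\varsigma^2:=|\tilde x|^2=1/d+\sigma_U^2$. The fields $G^m_\ell$ are independent copies of
\begin{equation}\label{e:mlp}
G^m(x)=\frac1{\sqrt m}\sum_{r=1}^m\varphi(\langle\xi_r,\tilde x\rangle)\,W_r+\sigma_WW_{m+1},
\end{equation}
where $\xi_1,\dots,\xi_m\in\R^{d+1}$ and $W_1,\dots,W_{m+1}\in\R^d$ are independent standard Gaussian vectors. This is the MLP of \cite{source}, with the biases written as additional weights. Its covariance is $\mathcal K(x,y)\Id$, where
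\begin{equation}\label{e:kernel}
\mathcal K(x,y):=\E\big[\varphi(\langle\xi_1,\tilde x\rangle)\,\varphi(\langle\xi_1,\tilde y\rangle)\big]+\sigma_W^2=\sum_{k\ge1}\sigma_k(x)\sigma_k(y),
\end{equation}
and the $\sigma_k:\Sph\to\R$ are the Karhunen--Lo\`eve coefficients of $\mathcal K$. The number $\kappa:=\mathcal K(x,x)$ does not depend on $x$. As in \cite{source}, we take $\kappa>0$.

\subsection{Stochastic scaling limit}

\subsubsection{Finite $N$ setting}
Let $P_x:=\Id-xx^\top$, and let $(B^k)_{k\ge1}$ be independent $d$-dimensional Brownian motions. The limiting system is
\begin{equation}\label{e:sde}
d\bar X^i_t=b^i(\bar\bX_t)\,dt+\sum_{k\ge1}\sigma_k(\bar X^i_t)P_{\bar X^i_t}\,dB^k_t,\qquad
b^i(\bx):=P_{x^i}\Attn^i(\bx)-\kappa\frac{d-1}2x^i .
\end{equation}

\begin{theorem}\label{t:main}
For all $N,L,m\in\mathbb N$, $T>0$ and $\bX_0=\bar\bX_0\in(\Sph)^N$, there is a coupling of $(G^m_\ell)_{\ell=1}^L$ and $(B^k)_{k\ge1}$ under which
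\begin{equation}\label{e:main}
\E\left[\sup_{0\le t\le T}\frac1N\sum_{i=1}^N\big|X^i_{\lfloor Lt/T\rfloor}-\bar X^i_t\big|^2\right]
\le \cc\,e^{\cc T^2}\left(\frac{\log(2L)}L+\frac{N^2}m\right).
\end{equation}
The constant $\cc$ depends only on $d,\varphi,\sigma_U,\sigma_W,Q,K,V$.
\end{theorem}

\begin{remark}[Comparison of the statements]
For $L\ge2$ we have $\log(2L)\le2\log L$, so \eqref{e:main} is \cite[Theorem 1.1]{source} with the dependence on $N$ and $T$ made explicit. For $L=1$, the term $\log L$ printed there has to be read as $\log(2L)$, because the error on $[0,T)$ is then positive and independent of $m$. We also cover the general attention maps of \cite[Proposition 2.1]{source}; see Assumption~\ref{a:att}.
\end{remark}

\begin{remark}[Uniformity in the token positions]\label{r:positions}
Each layer is coupled at the current, random positions of the tokens, so the width estimate must hold uniformly in these positions. In \cite[Proposition 2.3]{source} it is deduced from a bound of Basteri and Trevisan \cite{bt}. The constant in that bound involves the inverse of the smallest positive eigenvalue of the kernel matrix (see \cite[Theorem 1]{wag}). This eigenvalue can tend to zero when two tokens approach each other, so uniform moment bounds do not suffice to control it. Lemma~\ref{l:coupling} below needs no lower bound on eigenvalues and supplies the required uniformity.
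\end{remark}

\paragraph{Related works.}
The only earlier proof of the scaling limit that we know of is the one in \cite{source}, from which we keep the idea of coupling layer by layer. Limits in which the noise comes from the attention weights are obtained in \cite{fedorov,kgr}. Conditioning on the hidden layer and comparing square roots of covariances is the method of \cite{bt}. Lemma~\ref{l:root}(i) is the Araki--Yamagami inequality \cite{ay}, and bounds of this kind are a known route to concentration for functions of Gram matrices \cite[Appendix B]{bgc}. Lemma~\ref{l:root}(ii) is a variant of the trace argument of Powers and St{\o}rmer \cite{ps}. Treating the mean and the variance of a one-step error separately is Milstein's classical approach to mean-square convergence \cite{milstein}. Our contribution is to combine these tools into a width estimate that is uniform in the inputs, and to use it in a direct comparison on the sphere.

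\subsubsection{Large $N$ setting}
The factor $N^2$ can be traded for a slower rate in $m$. Expand $\varphi(\varsigma z)=\sum_{k\ge0}a_kH_k(z)$ in the orthonormal Hermite polynomials of the standard Gaussian measure.

\begin{proposition}\label{p:uniform}
Let $q\ge1$ be such that $\sum_kk^qa_k^2<\infty$. Then \eqref{e:main} holds with $N^2/m$ replaced by $m^{-q/(q+2d)}$, and with $\cc$ depending also on $q$.
\end{proposition}

For a standard Gaussian $z$ one has $\sum_kk(k-1)\cdots(k-q+1)a_k^2=\varsigma^{2q}\E[\varphi^{(q)}(\varsigma z)^2]$ whenever the $q$-th weak derivative is square integrable. So $q=1$ is allowed for every Lipschitz activation, including ReLU. Every $q$ is allowed if $\varphi$ is smooth with polynomially bounded derivatives, and the rate is then $m^{-1+\varepsilon}$ for any $\varepsilon>0$.

\paragraph{Related works.}
A supplement to the main theorem of \cite{source}, stated in Proposition 2.1 there, gives the $N$-independent rate $m^{-1/4}$ for $\varphi\in C^\infty$. It rests on the functional limit theorem of \cite{favaro}, whose standing assumptions include polynomial bounds on derivatives. Proposition~\ref{p:uniform} improves that rate when the derivatives are polynomially bounded. We do not claim the rate $m^{-1/4}$ for smooth activations without growth control. The Hermite truncation that we use appears in \cite{ems,cmsv}.

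\subsection{Structure of the paper and notation}
Section~\ref{s:deep} proves Theorem~\ref{t:main}. Section~\ref{s:uniform}, which is not needed for it, proves Proposition~\ref{p:uniform}. Constants $\cc$ may vary between occurrences, but never depend on $N,L,m,T$ or on the tokens. We write $O(z)$ for a quantity of norm at most $\cc z$, and $\|\bx\|_N^2:=\frac1N\sum_i|x^i|^2$. For matrices, $\|\cdot\|_F$ is the Frobenius norm, $M^+$ is the Moore--Penrose inverse, $\preceq$ is the positive semidefinite order, and $\Var(M):=\E\|M-\E M\|_F^2$.

\section{Deep and wide limit}\label{s:deep}

We use only the following property of attention.

\begin{assumption}[Attention]\label{a:att}
For all $\bx,\by\in(\Sph)^N$ and all $i$,
\[
|\Attn^i(\bx)|\le\cc,\qquad \|\Attn(\bx)-\Attn(\by)\|_N\le\cc\|\bx-\by\|_N .
\]
\end{assumption}

This is implied by \cite[Assumption 3]{source}. It holds for \eqref{e:softmax}: the numerator is bounded, the denominator is bounded below, and both change by $O(|x^i-y^i|+\|\bx-\by\|_N)$ when $\bx$ is replaced by $\by$.

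Under Assumption~\ref{a:att}, each $b^i$ is bounded and $b=(b^i)_i$ is Lipschitz for $\|\cdot\|_N$. By \eqref{e:kernel}, we have $\sum_k\sigma_k(x)^2=\kappa$ and
\[
\sum_k(\sigma_k(x)-\sigma_k(y))^2=\E\big[(\varphi(\langle\xi_1,\tilde x\rangle)-\varphi(\langle\xi_1,\tilde y\rangle))^2\big]\le\cc|x-y|^2 .
\]
Since $x\mapsto P_x$ is bounded and Lipschitz on the sphere, it follows that
\begin{equation}\label{e:lip}
\sum_k\|\sigma_k(x)P_x-\sigma_k(y)P_y\|_F^2\le\cc|x-y|^2,\qquad x,y\in\Sph .
\end{equation}
In particular, \eqref{e:sde} has a unique strong solution on $(\Sph)^N$. Indeed, composing the coefficients with $\LN$ makes them locally Lipschitz on $(\R^d\setminus\{0\})^N$. It\^o's formula then gives $d|\bar X^i_t|^2=\kappa(d-1)(1-|\bar X^i_t|)\,dt$, so $|\bar X_t^i|\equiv1$.

\subsection{Proof strategy}
We show that the network itself solves \eqref{e:sde} up to a small additive error.
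\begin{enumerate}
\item[(i)] In Section~\ref{s:wide} we couple each MLP block to a Brownian increment, with mean-square error $O(N^2/m)$ at the tokens.
\item[(ii)] In Section~\ref{s:step} we bound the conditional mean and the second moment of the defect of one layer.
\item[(iii)] In Section~\ref{s:strong} we sum the defects and apply Gr\"onwall's lemma.
\end{enumerate}
Both processes stay on the sphere, so the left side of \eqref{e:main} is at most $4$. If $h=T/L>1$, then \eqref{e:main} holds because $4\le 4T/L$. We therefore assume $h\le1$.

\subsection{Noise structure and wide limit}\label{s:wide}

We use the following two standard facts.
\begin{itemize}
\item \emph{Gaussian Poincar\'e inequality} \cite[Theorem 3.20]{blm}. If $\xi$ is a standard Gaussian vector and $f$ is real-valued and Lipschitz, then $\Var f(\xi)\le\Lip(f)^2$.
\item \emph{Monotonicity of the square root} \cite[Proposition V.1.8]{bhatia}. If $0\preceq M\preceq M'$, then $M^{1/2}\preceq M'^{1/2}$.
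\end{itemize}

\begin{lemma}\label{l:root}
\textup{(i)} Real matrices $A,A'$ of the same size satisfy
\[
\|(AA^\top)^{1/2}-(A'A'^\top)^{1/2}\|_F\le\sqrt2\,\|A-A'\|_F .
\]
\textup{(ii)} If $R\succeq0$ is a square-integrable random matrix and $S:=(\E R^2)^{1/2}$, then $\E\|R-S\|_F^2\le2\Var(R)$.
\end{lemma}

\begin{proof}
(i) Let $D,D'$ be symmetric, with orthonormal eigenbases $(u_i),(u'_j)$ and eigenvalues $(\lambda_i),(\lambda'_j)$. Writing $|D|:=(D^2)^{1/2}$, we have
\[
\big\||D|-|D'|\big\|_F^2=\sum_{i,j}(|\lambda_i|-|\lambda'_j|)^2\langle u_i,u'_j\rangle^2
\le\sum_{i,j}(\lambda_i-\lambda'_j)^2\langle u_i,u'_j\rangle^2=\|D-D'\|_F^2 .
\]
Take $D=\left(\begin{smallmatrix}0&A\\A^\top&0\end{smallmatrix}\right)$, and define $D'$ likewise. The upper left block of $|D|$ is $(AA^\top)^{1/2}$, and $\|D-D'\|_F^2=2\|A-A'\|_F^2$.

(ii) Put $M:=\E R\succeq0$. Since $S^2-M^2=\E(R-M)^2\succeq0$, monotonicity gives $S\succeq M$, and hence $\Tr(MS)\ge\Tr M^2$. Therefore
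\[
\E\|R-S\|_F^2=2\Tr S^2-2\Tr(MS)\le2\Tr(S^2-M^2)=2\Var(R).\qedhere
\]
\end{proof}

Fix $\by\in(\Sph)^N$ and write $\xi=(\xi_1,\dots,\xi_m)$. Define the $N\times(m+1)$ matrix $A=A(\xi)$ by
\[
A_{ir}:=m^{-1/2}\varphi(\langle\xi_r,\tilde y^i\rangle)\quad(r\le m),\qquad A_{i,m+1}:=\sigma_W .
\]
If $W$ is the matrix with rows $W_1,\dots,W_{m+1}$, then the rows of $AW$ are the outputs $G^m(y^i)$. Set
\[
\Sigma:=\E[AA^\top]=(\mathcal K(y^i,y^j))_{i,j},\qquad R:=(AA^\top)^{1/2},\qquad S:=\Sigma^{1/2},
\]
and
\begin{equation}\label{e:delta}
\delta:=\sup_{\by\in(\Sph)^N}\frac dN\,\E\|R-S\|_F^2 .
\end{equation}

\begin{lemma}\label{l:coupling}
We have $\delta\le4d\varsigma^2\Lip(\varphi)^2N^2/m$. Moreover, let $\xi$, $Z\in\R^{(m+1)\times d}$ and $\mathbf G\in\R^{N\times d}$ be independent, where $\xi$ and $Z$ are standard Gaussian and $\mathbf G$ has independent $\mathcal N(0,\Sigma)$ columns. There is a Borel function $W$ of $(\by,\xi,\mathbf G,Z)$ such that $(\xi,W)$ is standard Gaussian and
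\[
\frac1N\,\E\|AW-\mathbf G\|_F^2\le\delta .
\]
\end{lemma}

\begin{proof}
The map $\xi\mapsto A(\xi)$ is $\Lambda$-Lipschitz for the Frobenius norm, where
\begin{equation}\label{e:Lambda}
\Lambda^2:=\varsigma^2\Lip(\varphi)^2\,N/m .
\end{equation}
By Lemma~\ref{l:root}(i), each of the $N^2$ entries of $R$ is $\sqrt2\Lambda$-Lipschitz in $\xi$. The Poincar\'e inequality gives $\Var(R)\le2N^2\Lambda^2$, and Lemma~\ref{l:root}(ii) yields the bound on $\delta$.

For the coupling, put $H:=A^\top R^+S^+$. Both $S^+\Sigma S^+$ and $A^\top(AA^\top)^+A$ are orthogonal projections, so $H\Sigma H^\top\preceq A^\top(AA^\top)^+A\preceq\Id$. We may thus define
\[
W:=H\mathbf G+(\Id-H\Sigma H^\top)^{1/2}Z .
\]
This is a Borel function, since square roots and Moore--Penrose inverses are Borel. Given $\xi$, the columns of $W$ are independent centered Gaussians with covariance $\Id$, so $(\xi,W)$ is standard Gaussian. Given $\xi$, a column of $AW$ and the corresponding column of $\mathbf G$ have covariances $R^2$ and $S^2$, and cross-covariance $AH\Sigma=R^2R^+S^+S^2=RS$. Hence
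\[
\E\big[\|AW-\mathbf G\|_F^2\mid\xi\big]=d\,\Tr(R^2+S^2-2RS)=d\,\|R-S\|_F^2 .\qedhere
\]
\end{proof}

We now construct the coupling of Theorem~\ref{t:main}. Take independent standard Gaussian pairs $(\xi^\ell,Z^\ell)_{\ell=1}^L$, independent of $(B^k)_k$. Let $\mathcal F_t$ be generated by the $B^k_s$ with $s\le t$ and the pairs with $\ell h\le t$. The $B^k$ are Brownian motions in this filtration. Write $\E_\ell:=\E[\,\cdot\mid\mathcal F_{\ell h}]$ and
\[
G_{\ell+1}(x):=h^{-1/2}\sum_k\sigma_k(x)\big(B^k_{(\ell+1)h}-B^k_{\ell h}\big).
\]

Suppose that $\bX_\ell$ has been defined and is $\mathcal F_{\ell h}$-measurable. Then so is $\mathbf Y_\ell$. Conditionally on $\mathcal F_{\ell h}$, apply Lemma~\ref{l:coupling} with $\by=\mathbf Y_\ell$, with the pair $(\xi^{\ell+1},Z^{\ell+1})$, and with the matrix $\mathbf G$ whose rows are $G_{\ell+1}(Y^i_\ell)$. Call the result $W^{\ell+1}$. The weights $(\xi^{\ell+1},W^{\ell+1})$ define $G^m_{\ell+1}$ by \eqref{e:mlp}, and hence $\bX_{\ell+1}$ by \eqref{e:update}.

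These weights are $\mathcal F_{(\ell+1)h}$-measurable, and are standard Gaussian conditionally on $\mathcal F_{\ell h}$. The layers are therefore independent with the prescribed law, and
\begin{equation}\label{e:coupled}
\frac1N\sum_i\E_\ell\big|G^m_{\ell+1}(Y^i_\ell)-G_{\ell+1}(Y^i_\ell)\big|^2\le\delta .
\end{equation}

\subsection{Single-step estimates}\label{s:step}

The next bound is all that we need to know about the normalization. It holds for perturbations of any size.

\begin{lemma}\label{l:ln}
Let $x\in\Sph$, $w\in\R^d$ and $x':=\LN(x+w)$. Then
\[
|x'-x|\le2|w|,\qquad |x'-x-P_xw|\le4|w|^2 .
\]
\end{lemma}

\begin{proof}
Write $x+w=rx'$ with $r=|x+w|$, so that $|1-r|\le|w|$. The first bound follows from $x'-x=(1-r)x'+w$. Next, $P_xw=rP_xx'$ and $\langle x,x'\rangle=1-\frac12|x'-x|^2$, so
\[
x'-x-P_xw=(1-r)P_x(x'-x)-\tfrac12|x'-x|^2x .
\]
Each term on the right has norm at most $2|w|^2$.
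\end{proof}

Define the defect of layer $\ell$ by
\begin{equation}\label{e:defect}
\rho^i_\ell:=X^i_{\ell+1}-X^i_\ell-h\,b^i(\bX_\ell)-\sqrt h\,P_{X^i_\ell}G_{\ell+1}(X^i_\ell).
\end{equation}

\begin{lemma}\label{l:defect}
Almost surely, $\|\E_\ell\rho_\ell\|_N\le\cc h^{3/2}$ and $\E_\ell\|\rho_\ell\|_N^2\le\cc(h^2+h\delta)$.
\end{lemma}

\begin{proof}
Fix $i$ and drop the indices, writing $X':=X^i_{\ell+1}$ and $w:=\sqrt h\,G^m(Y)$. Lemma~\ref{l:ln}, applied to the two steps of \eqref{e:update}, gives
\begin{equation}\label{e:two}
Y-X=hP_X\Attn+O(h^2)=O(h),\qquad X'-Y=P_Yw+O(|w|^2).
\end{equation}
Given $\mathcal F_{\ell h}$ and $\xi^{\ell+1}$, the vector $w$ has law $\mathcal N(0,hv\Id)$, where
\[
v=\frac1m\sum_r\varphi(\langle\xi_r^{\ell+1},\tilde Y\rangle)^2+\sigma_W^2 .
\]
Here $\E_\ell v=\kappa$, and $\E_\ell v^2\le\cc$ by Jensen's inequality and the linear growth of $\varphi$. Thus
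\begin{equation}\label{e:moments}
\E_\ell|P_Yw|^2=h\kappa(d-1),\qquad \E_\ell|w|^4\le\cc h^2 .
\end{equation}

\emph{The mean.} The reflection $2YY^\top-\Id$ fixes $Y$ and preserves the conditional law of $w$. Since $Y+w\neq0$ almost surely, it also preserves the conditional law of $X'=\LN(Y+w)$. So $\E_\ell X'$ is parallel to $Y$. Lemma~\ref{l:ln} gives $|X'-Y|^2=|P_Yw|^2+O(|w|^3)$, and therefore, by \eqref{e:moments},
\[
\E_\ell X'=\E_\ell\langle X',Y\rangle\,Y=\Big(1-\tfrac12\E_\ell|X'-Y|^2\Big)Y=Y-h\kappa\frac{d-1}2Y+O(h^{3/2}).
\]
Inserting the expansion of $Y$ from \eqref{e:two} yields $\E_\ell X'=X+hb+O(h^{3/2})$. As $\E_\ell G(X)=0$, the first claim follows.

\emph{The second moment.} We have
\[
\rho=(Y-X-hb)+(X'-Y-P_Yw)+\sqrt h\,\big(P_YG(Y)-P_XG(X)\big)+\sqrt h\,P_Y\big(G^m(Y)-G(Y)\big).
\]
The first two terms have conditional second moments $O(h^2)$, by \eqref{e:two} and \eqref{e:moments}. That of the third is $O(h|Y-X|^2)=O(h^3)$, by \eqref{e:lip}. That of the fourth, averaged over $i$, is at most $h\delta$, by \eqref{e:coupled}.
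\end{proof}

\subsection{Strong convergence}\label{s:strong}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The process $\bX(t):=\bX_{\lfloor t/h\rfloor}$ is adapted and takes values in $(\Sph)^N$. Summing \eqref{e:defect} gives
\begin{equation}\label{e:perturbed}
X^i(t)=X^i_0+\int_0^tb^i(\bX(s))\,ds+\sum_k\int_0^t\sigma_k(X^i(s))P_{X^i(s)}\,dB^k_s+E^i(t),
\end{equation}
where, for $\ell=\lfloor t/h\rfloor$,
\[
E^i(t)=\sum_{j<\ell}\rho^i_j-(t-\ell h)\,b^i(\bX_\ell)-P_{X^i_\ell}\sum_k\sigma_k(X^i_\ell)\big(B^k_t-B^k_{\ell h}\big).
\]
We bound the three terms of $E(t)$ uniformly in $t$.

For the first, split $\rho_j$ into $\E_j\rho_j$ and a martingale difference. Doob's inequality and Lemma~\ref{l:defect} give
\[
\E\max_{\ell\le L}\Big\|\sum_{j<\ell}\rho_j\Big\|_N^2\le2\big(\cc Lh^{3/2}\big)^2+8\sum_{j<L}\E\|\rho_j\|_N^2\le\cc\,(T^2h+Th+T\delta).
\]

The second term is $O(h)$.

In the third, conditionally on $\mathcal F_{\ell h}$, the sum over $k$ is $\sqrt\kappa$ times a standard $d$-dimensional Brownian motion started at time $\ell h$. The supremum of its squared norm over the layer is thus $\kappa h\zeta^i_\ell$, where $\zeta^i_\ell$ has the law of $\sup_{t\le1}|B^1_t|^2$. Doob's inequality for the submartingale $e^{|B^1_t|^2/8}$ gives $\E e^{\zeta^i_\ell/4}\le4\cdot2^{d/2}$. By Jensen's inequality, for each $i$,
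\[
\E\max_{\ell<L}\zeta^i_\ell\le4\log\sum_{\ell<L}\E e^{\zeta^i_\ell/4}\le\cc\log(2L).
\]

Since $h=T/L\le1$, these three bounds combine to give
\[
\eta:=\E\sup_{t\le T}\|E(t)\|_N^2\le\cc(1+T)^3\Big(\frac{\log(2L)}L+\delta\Big).
\]

Now let $u(t):=\E\sup_{s\le t}\|\bX(s)-\bar\bX_s\|_N^2\le4$, and subtract \eqref{e:sde} from \eqref{e:perturbed}. For the drift, use the Cauchy--Schwarz inequality and the Lipschitz bound on $b$. For the noise, use Doob's inequality, the It\^o isometry and \eqref{e:lip}. This gives
\[
u(t)\le3\eta+\cc(1+T)\int_0^tu(s)\,ds .
\]
By Gr\"onwall's lemma,
\begin{equation}\label{e:final}
u(T)\le3\eta\,e^{\cc(1+T)T}\le\cc\,e^{\cc T^2}\Big(\frac{\log(2L)}L+\delta\Big).
\end{equation}
Finally, $\delta\le\cc N^2/m$ by Lemma~\ref{l:coupling}.
\end{proof}

\begin{remark}
As in \cite{source}, the logarithm disappears if the supremum is restricted to multiples of $h$. At a fixed time, the third term of $E(t)$ has second moment $O(h)$. The Gr\"onwall argument without the supremum therefore bounds $\E\|\bX(t)-\bar\bX_t\|_N^2$ with no logarithm. Insert this bound into the estimates of the two integrals, and note that only the first term of $E$ is present at multiples of $h$.
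\end{remark}

\section{Uniformity in the number of tokens}\label{s:uniform}

The number of tokens enters \eqref{e:final} only through $\delta$, and the factor $N^2$ came from counting the entries of $R$. We reduce this count by a projection.

\begin{proof}[Proof of Proposition~\ref{p:uniform}]
Fix $\by\in(\Sph)^N$ and an integer $p\ge1$. Let $\Pi$ be the orthogonal projection of $\R^N$ onto the space of vectors $(f(y^i))_i$, where $f$ ranges over the polynomials on $\R^d$ of degree less than $p$. Its rank is at most $p^d$.

The last column of $A$ lies in the range of $\Pi$. So does the vector with entries $\sum_{k<p}a_kH_k(\langle\xi_r,\tilde y^i\rangle/\varsigma)$, for every $r\le m$. Since each $\langle\xi_r,\tilde y^i\rangle/\varsigma$ is standard Gaussian,
\[
\E\|A-\Pi A\|_F^2\le N\sum_{k\ge p}a_k^2\le\cc Np^{-q}.
\]

Let $R':=(\Pi AA^\top\Pi)^{1/2}$. In a fixed orthonormal basis that diagonalizes $\Pi$, this matrix vanishes outside a block of at most $p^{2d}$ entries. Each entry is $\sqrt2\Lambda$-Lipschitz in $\xi$, with $\Lambda$ as in \eqref{e:Lambda}, so $\Var(R')\le2p^{2d}\Lambda^2$. By Lemma~\ref{l:root}(i),
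\[
\Var(R)\le\E\|R-\E R'\|_F^2\le2\,\E\|R-R'\|_F^2+2\Var(R')\le\cc N\Big(p^{-q}+\frac{p^{2d}}m\Big).
\]
Lemma~\ref{l:root}(ii) and \eqref{e:delta} now give $\delta\le\cc(p^{-q}+p^{2d}/m)$. Choose $p=\lceil m^{1/(q+2d)}\rceil$ and apply \eqref{e:final}.
\end{proof}

\end{document}
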